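# Breathing mode of a large quasi-one-dimensional dipolar droplet: exact asymptotics and the role of the dipolar tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the frequencies of the breathing mode and of the higher phonon modes of a large quasi-one-dimensional dipolar droplet. We use a generalized Gross-Pitaevskii equation that allows a general equation of state and retains the nonlocal dipolar attraction. For $N$ atoms, each squared frequency is obtained in closed form through order $N^{-4}$, with a proved remainder $O(N^{-5}\ln N)$. The first correction to the acoustic law is of order $N^{-4}\ln N$ and is absent from local theories. It is accompanied by a finite-size term that the bulk dispersion misses and that does not depend on the shape of the edges. We also obtain the particle-emission threshold, the shift due to a weak trap, and the limiting errors of the scaling and sum-rule estimates.

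## I. INTRODUCTION

Self-bound droplets have been observed in dysprosium and erbium gases [1,2]. They are also predicted in one dimension, both in mixtures [3] and in dipolar gases [4,5] confined to tubes such as those of Ref. [6]. A large one-dimensional droplet has a flat top: its density saturates at a value $n_1$, and its length $L=N/n_1$ grows with the atom number.

The breathing mode is a natural probe of this regime. Orignac, De Palo, Salasnich and Citro [7] studied it with a local generalized Gross-Pitaevskii equation (GGPE). Assuming a uniform dilation, they found $\Omega_b^2=12c^2/L^2$, where $c$ is the sound velocity, and they reported agreement with a sum rule. Scaling and sum-rule estimates, however, are upper bounds.

Sharper formulas exist for two particular local nonlinearities. Tylutki et al. [8] obtained $\Omega_j\simeq j\pi c/L$ for mixtures by a formal matching at the edges. Łebek et al. [9] replaced the nonlocal attraction by a contact one and evaluated the Bogoliubov dispersion of a rectangular Tonks-Girardeau droplet at $k=j\pi/L$. Later studies use numerical spectra and sum rules [10–12]. To our knowledge, these formulas have no error bounds, and the contribution of the dipolar tail $-C_3/|x|^3$ has not been determined. In uniform systems such a tail is known to produce logarithms in the dispersion [13]. In a droplet it also couples the edges to the bulk and to each other.

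In this paper we keep the tail and prove that, without a trap,

$$
\Omega_b^2=\frac{\pi^2c^2}{L^2}+\frac{\pi^4}{L^4}\left\{\frac{\hbar^2}{4m^2}+\frac{n_1C_3}{m}\left[\ln\frac{L}{l_\perp}+a_1-B_1\Gamma\right]\right\}+O\!\left(\frac{\ln N}{N^5}\right). \tag{1}
$$

Here $l_\perp$ is the transverse oscillator length and $\Gamma=3+n_1e'''(n_1)/e''(n_1)$, with $e(n)$ the energy per unit length. The constants $a_1\simeq0.379$ and $B_1\simeq0.852$ are given in closed form below.

Section II introduces the model and computes the energy of the standing waves. Section III states the result for all modes and compares it with earlier estimates, and Sec. IV concludes. The Appendices contain the proofs concerning the ground state (App. A), the stability of its edges (App. B), the accuracy of the standing waves (App. C) and the remainders (App. D).

## II. BREATHING MODE OF A DROPLET

We consider the GGPE $i\hbar\partial_t\psi=\delta E/\delta\psi^*$, with $n=|\psi|^2$ and

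$$
E=\int dx\left[\frac{\hbar^2}{2m}|\psi'|^2+e(n)+Vn\right]+\frac14\iint dx\,dy\,J(x-y)\,[n(x)-n(y)]^2 . \tag{2}
$$

The function $-J$ is the potential between head-to-tail dipoles in a tube [14],

$$
J(z)=\frac{C_3}{2l_\perp^3}\int_0^\infty dt\,t^2e^{-t^2/2-t|z|/l_\perp},\qquad J_0=\int J=\frac{C_3}{l_\perp^2}. \tag{3}
$$

For magnetic moments $\mu_D$ one has $C_3=\mu_0\mu_D^2/2\pi$, but we allow any $C_3\ge0$. The last term of Eq. (2) vanishes in a uniform gas, so $e(n)$ is the full equation of state. Setting $C_3=0$ at fixed $e$ gives the functional of Ref. [7]. Taking $e=e_{\rm LL}-J_0n^2/2$, with $e_{\rm LL}$ the Lieb-Liniger energy, gives that of Ref. [4].

Below, $J''$ is the ordinary derivative for $z\neq0$. It is bounded and equals $12C_3|z|^{-5}+O(|z|^{-7})$. We write $T(a)=\int_a^\infty J=C_3/2a^2+O(a^{-4})$.

We make three assumptions.

1. The function $e$ is smooth for $n>0$, and $e/n$, $e'$ and $ne''$ vanish as $n\to0$.
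2. The energy per atom $e/n$ has a negative minimum $\mu_1$, reached only at $n_1$, and $e''>0$ for $n\ge n_1$.
3. The trap is absent or weak: $V=m\omega_{ho}^2L^2\mathcal V(x/L)$ with $\omega_{ho}=O(N^{-2})$. The fixed function $\mathcal V(\xi)$ is smooth, even and nondecreasing in $|\xi|$. It equals $\xi^2/2$ for $|\xi|\le1$ and is constant for $|\xi|\ge2$.

The first two hold, for instance, for $e=\alpha n^3-\beta n^2$ and $e=\alpha n^2-\beta n^{3/2}$ with $\alpha,\beta>0$. We define $mc^2=n_1e''(n_1)$ and $R=L/2$. Except in Sec. III, we set $\hbar=m=1$.

### A. Ground state

Let $\phi=\sqrt n$ be any even minimizer of $E$ at fixed $N$ that is nonincreasing in $|x|$. It satisfies

$$
\phi''=2U\phi,\qquad U=e'(n)-\mu+V+\mathcal Dn, \tag{4}
$$

where $\mathcal Df(x)=\int J(x-y)[f(x)-f(y)]\,dy$.

Let $\bar n$ be the rectangle equal to $n_1$ for $|x|<R$ and zero elsewhere, and let $\nu=n-\bar n$. In App. A we show that $\phi$ exists for large $N$, that $\nu$ decays at least as the inverse square of the distance to the edges, and that

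$$
\mu=\mu_1+\frac{n_1C_3}{2L^2}+V(R)+O(L^{-3}). \tag{5}
$$

### B. Displacement form of the Bogoliubov equations

The squared Bogoliubov frequencies are the eigenvalues of $H_-H_+$, where

$$
H_-=-\tfrac12\partial_x^2+U,\qquad H_+=H_-+2ne''(n)+2\phi\,\mathcal D\,\phi .
$$

Since $H_-=\frac12\mathcal A^\dagger\mathcal A$ with $\mathcal A=\phi\,\partial_x\phi^{-1}$, the nonzero eigenvalues coincide with those of $\frac12\mathcal AH_+\mathcal A^\dagger$. Writing the eigenfunctions as $\phi u$, we obtain $\Omega^2$ as the stationary values of $Q[u]/\|u\|^2$, with

$$
Q[u]=\tfrac12\int fH_+f,\qquad f=-\frac{(nu)'}{\phi},\qquad \|u\|^2=\int nu^2 . \tag{6}
$$

By the bounds (A2), this form is closed on $\phi u\in H^2$, and smooth compactly supported $u$ are dense in its domain. We denote its min-max values by $\Omega_0^2\le\Omega_1^2\le\dots$. The mode $j=0$ is the center-of-mass motion, and $\Omega_b=\Omega_1$.

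As in hydrodynamic stability theory [15], $u$ is a displacement. The map $x\mapsto x+tu(x)$ conserves $N$ and changes $\phi$ by $tf/2$ to first order. Therefore $Q=d^2E/dt^2$ at $t=0$, and $Q\geq0$.

Under this map the density becomes $n/(1+tu')$, and the gradient energy becomes

$$
\tfrac12\int\left[\frac{\phi'}{1+tu'}-\frac{t\phi u''}{2(1+tu')^2}\right]^2 .
$$

Differentiating twice and integrating by parts, we find $Q=Q_e+Q_q+Q_d+\int V''nu^2$, where

$$
\begin{aligned}
Q_e&=\int n^2e''(n)\,u'^2,\qquad
Q_q=\int n\left[\tfrac14u''^2-\tfrac32(\ln\phi)''u'^2\right],\\
Q_d&=J_0\int n^2u'^2-\tfrac12\iint J''(x-y)\,n(x)n(y)\,[u(x)-u(y)]^2 .
\end{aligned}\tag{7}
$$

### C. Standing waves

We label the fluid by the number of atoms to its left, $s(x)=\int_{-\infty}^xn$, and introduce

$$
u_j=\cos(ps/N),\qquad p=j\pi,\qquad k=p/L .
$$

For any profile these functions form an orthogonal basis, with $\|u_j\|^2=N/2$ for $j\ge1$. Appendices B and C prove that, for fixed $j\geq 1$,

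$$
\Omega_j^2=\frac2N\,Q[u_j]+O(N^{-5}). \tag{8}
$$

Let $\bar u=\cos k(x+R)$ and $w=\sin^2k(x+R)$ for $|x|\le R$, both continued as constants outside. Appendix D shows that, up to errors $O(L^{-4}\ln L)$,

$$
Q_e[u_j]=\frac N2c^2k^2+\Gamma n_1k^2\!\int w\,(\mu-\mu_1-V-\mathcal D\bar n),\qquad Q_q[u_j]=\frac N8k^4,\qquad Q_d[u_j]=\bar Q_d, \tag{9}
$$

where $\bar Q_d$ is $Q_d$ evaluated on $\bar n$ and $\bar u$. The term $\int V''nu_j^2$ equals $N\omega_{ho}^2/2$ up to an exponentially small error.

Inside the droplet, $\mathcal D\bar n=n_1[T(R+x)+T(R-x)]$. Using Eq. (5) and $\int_0^1\xi^{-2}\sin^2p\xi\,d\xi=p\,\mathrm{Si}(2p)$, we get

$$
\int w\,(\mu-\mu_1-V-\mathcal D\bar n)=\frac{n_1C_3}{L}\left[\frac14-p\,\mathrm{Si}(2p)\right]+\omega_{ho}^2L^3\,\frac{p^2+3}{24p^2}+O(L^{-2}). \tag{10}
$$

Integrating $\bar Q_d$ at fixed $z=x-y$ gives

$$
\frac{\bar Q_d}{n_1^2}=\frac{J_0k^2L}{2}-\int_0^L dz\,J''(z)(1-\cos kz)\left(L-z+\frac{\sin kz}{k}\right).
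$$

In the term proportional to $L$ we add and subtract the range $z>L$, and use $\int_0^\infty J''(1-\cos kz)\,dz=k^2\hat J(k)/2$, where $\hat J$ is the Fourier transform. In the remaining integrals $J''$ can be replaced by $12C_3/z^5$ at a cost $O(L^{-4})$, because $(1-\cos kz)(z-k^{-1}\sin kz)=O(k^4z^5)$. Hence

$$
\frac2N\bar Q_d=n_1k^2[J_0-\hat J(k)]+n_1C_3k^4A_j+O(L^{-5}), \tag{11}
$$

with

$$
A_j=24\int_p^\infty\frac{1-\cos t}{t^5}\,dt+\frac{24}{p}\int_0^p\frac{(1-\cos t)(t-\sin t)}{t^5}\,dt .
$$

Finally, with $\gamma_E$ Euler's constant, Eq. (3) gives

$$
J_0-\hat J(k)=C_3k^2\int_0^\infty\frac{t\,e^{-t^2/2}\,dt}{t^2+k^2l_\perp^2}=C_3k^2\ln\frac{\sqrt2\,e^{-\gamma_E/2}}{kl_\perp}+O(k^4\ln k). \tag{12}
$$

## III. RESULTS

Equations (8)–(12) establish our main result. *Under assumptions 1–3, for each fixed $j\ge1$ and all sufficiently large $N$, $\Omega_j^2$ is a simple isolated eigenvalue, and*

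$$
\boxed{\begin{aligned}
\Omega_j^2={}&c^2k^2+\frac{\hbar^2k^4}{4m^2}+\frac{n_1C_3}{m}k^4\left[\ln\frac{\sqrt2\,e^{-\gamma_E/2}}{kl_\perp}+A_j-\Gamma B_j\right]\\
&+\omega_{ho}^2\left[1+\Gamma\,\frac{p^2+3}{12}\right]+O(N^{-5}\ln N),
\end{aligned}}\tag{13}
$$

*where $p=j\pi$, $k=pn_1/N$ and*

$$
A_j=\mathrm{Ci}(p)+\frac{8\,\mathrm{Si}(2p)-5\,\mathrm{Si}(p)}{p}+4\,[1-(-1)^j]\,\frac{p^2-1}{p^4},\qquad B_j=\frac{2\,\mathrm{Si}(2p)}{p}-\frac1{2p^2}. \tag{14}
$$

Here Si and Ci are the sine and cosine integrals. The closed form of $A_j$ follows from four integrations by parts, using $[(1-\cos t)(t-\sin t)]''''=8\sin2t-5\sin t-t\cos t$.

### A. Breathing mode of the free droplet

For $j=1$ we have $A_1\simeq1.466$ and $B_1\simeq0.852$. This gives Eq. (1), with $a_1=A_1+\ln(\sqrt2/\pi)-\gamma_E/2$.

The shape of the edges does not appear in Eq. (13), and there is no term of order $N^{-3}$. An edge is at zero pressure, so it is carried along almost without strain. For $C_3=0$, Eq. (13) proves the formulas of Refs. [8,9] with an error bound and extends them to a general equation of state. It also shows that no local equation of state satisfying our assumptions can produce the term $N^{-4}\ln N$.

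The logarithm comes from the bulk dispersion, while $A_j$ and $B_j$ are finite-size effects. The term $A_j$ accounts for the dipolar pairs that are missing beyond the edges. The term $\Gamma B_j$ arises because the tail lowers the density near the edges and so changes the stiffness of the liquid.

These terms can outweigh the logarithm. For the Tonks-Girardeau form $e=\alpha n^3-\beta n^2$ one has $\Gamma=6$, and the square bracket in Eq. (1) becomes $\ln(L/l_\perp)-4.73$. It is negative up to $L\simeq114\,l_\perp$, whereas the bulk dispersion alone would make it positive beyond $L\simeq3\,l_\perp$. For $^{162}$Dy, $mC_3/\hbar^2\simeq41$ nm, so the prefactor $n_1C_3/m$ exceeds $\hbar^2/4m^2$ when $n_1$ is above about $6\ \mu{\rm m}^{-1}$.

By Eq. (5), the particle-emission threshold is

$$
|\mu|=|\mu_1|-\frac{n_1^3C_3}{2N^2}+O(N^{-3}).
$$

It saturates algebraically, in contrast with the exponential saturation of the local model of Ref. [8]. Every fixed mode lies below it for large $N$.

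### B. Comparison with the sum rules

We take $V=0$. The operator $\sum_ix_i^2$ excites the displacement $u=x$. The scaling estimate of Ref. [7] and the static sum rule [7,16] are, in units $\hbar=m=1$,

$$
\Omega_{\rm sc}^2=\frac{Q[x]}{\|x\|^2},\qquad \Omega_{\rm sr}^2=\frac{\|x\|^2}{\langle x,Q^{-1}x\rangle},
$$

where $\langle\cdot,\cdot\rangle$ is the scalar product associated with $\|\cdot\|$.

The bounds of App. A give $\|x\|^2\simeq NL^2/12$ and $Q_e[x]=Nc^2+O(1)$. The other two terms, $Q_q[x]=3\int\phi'^2$ and $Q_d[x]=\frac14\iint(x-y)^2J''[n(x)-n(y)]^2$, are $O(1)$.

By App. C, the normalized eigenfunctions approach the normalized $u_j$. The weight of mode $j$ in $x$ therefore tends to $96/(j\pi)^4$ for odd $j$ and to zero for even $j$. These limits sum to one, so no weight escapes to high frequency. Using $\sum_{j\ \rm odd}j^{-6}=\pi^6/960$, we obtain

$$
\frac{L^2}{c^2}\left(\Omega_b^2,\ \Omega_{\rm sr}^2,\ \Omega_{\rm sc}^2\right)\longrightarrow\left(\pi^2,\ 10,\ 12\right). \tag{15}
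$$

The agreement between estimates reported in Ref. [7] can thus only be approximate. At large $N$ the scaling frequency is too high by 10.3%, and the sum-rule frequency by 0.7%. The response does not reduce to a single pole: the breathing mode carries a fraction $96/\pi^4\simeq0.986$ of the energy-weighted sum rule.

### C. Breathing mode in a weak trap

Under assumption 3, the trap enters at the same order as the finite-size terms. It raises $\Omega_b^2$ by

$$
\omega_{ho}^2\left[1+\frac{\pi^2+3}{12}\,\Gamma\right]\simeq\omega_{ho}^2\,(1+1.072\,\Gamma),
$$

up to the remainder in Eq. (13). This replaces the value $\omega_{ho}^2(1+\Gamma)$ obtained from a uniform dilation in Ref. [7].

## IV. CONCLUSIONS

We have derived the low-lying Bogoliubov spectrum of a large quasi-one-dimensional dipolar droplet with a relative error $O(N^{-3}\ln N)$. To this accuracy it depends only on $n_1$, $c$, $\Gamma$, the dipolar potential and the trap. The dipolar tail gives the leading deviation from the acoustic law, and the bulk dispersion describes only part of its effect. Since $B_j$ depends on $j$, a measurement of several modes gives access to $e'''(n_1)$ as well as to $c$.

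These statements concern the functional (2), in which the nonlocal term is treated in the Hartree approximation. We have not derived them from the many-body Hamiltonian. They hold for fixed $j$ and large $N$, and they do not cover small droplets or strong traps.

## APPENDIX A: PROPERTIES OF THE GROUND STATE

In the Appendices $N$ is large, and $\lesssim$, $\gtrsim$ denote inequalities up to positive constants independent of $N$. We set $r(x)=1+\big||x|-R\big|$ and note that $V^{(i)}=O(L^{-2-i})$. Besides Eq. (5), we prove that

$$
|\nu|\lesssim r^{-2};\qquad n\gtrsim1\ \text{ and }\ |\phi'|+|\phi''|\lesssim r^{-2}\ \text{ for }|x|\le R, \tag{A1}
$$

$$
|\phi'|+|\phi''|\lesssim\phi;\qquad \phi(y)\lesssim e^{-\kappa(y-x)}\phi(x)\ \text{ for }y\ge x\ge R, \tag{A2}
$$

with $\kappa=|\mu_1|^{1/2}$.

*Energy bound.* We first minimize $E$ under the constraint $\int n\le N$. Symmetric decreasing rearrangement does not raise $E$ [17], so a minimizing sequence can be taken even and nonincreasing in $|x|$. It is bounded in $H^1$, and a subsequence converges uniformly. Then $\int e(n)$ converges because $e(n)=o(n)$ at small $n$, and the other terms are lower semicontinuous. A minimizer therefore exists. It solves Eq. (4), is strictly positive, and has $\mu=0$ unless $\int n=N$.

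By our assumptions, $W(n)=e(n)-\mu_1n\gtrsim n\min\{1,(n-n_1)^2\}$. A rectangle with smoothed edges has energy $\mu_1N+O(1)$, so

$$
\Big(N-\int n\Big)+\int\left[\phi'^2+W(n)\right]\lesssim1 .
$$

Thus $n$ is bounded, and for each fixed $\epsilon>0$ the region where $|n-n_1|>\epsilon$ holds $O(1)$ atoms. Define $R_*$ by $n(R_*)=n_1/2$. The same bound gives $R_*=R+O(\sqrt L)$.

*Approach to the flat top.* We rewrite Eq. (4) as

$$
\mu-e'(n)=V+\mathcal Dn-\tfrac12(\ln\phi)''-\tfrac12(\phi'/\phi)^2 . \tag{A3}
$$

For large $a\le R_*$, let $\chi\ge0$ be a fixed smooth bump of unit integral, rescaled to the interval $(R_*-a,R_*-a/2)$. Then $\int\chi(\ln\phi)''=O(a^{-2})$. Moreover,

$$
\mathcal D\chi(x)=\tfrac12\int J(z)\,[2\chi(x)-\chi(x+z)-\chi(x-z)]\,dz,
$$

where the bracket has $L^1$ norm $\lesssim\min(z^2/a^2,1)$.

Averaging Eq. (A3) against $\chi$ with $a=R_*/2$ shows that $\mu\to\mu_1$. In particular $\mu\ne0$, so $\int n=N$.

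Let $n_\mu$ be the root of $e'(n_\mu)=\mu$ near $n_1$, and let $n_c=n(0)$. At the maximum $x=0$, Eq. (4) gives $e'(n_c)\le\mu$. Hence $g=n_\mu-n$ is nonnegative and nondecreasing in $|x|$.

For large $a$ we have $\mu-e'(n)\gtrsim g$ on the support of $\chi$. We average Eq. (A3) again, drop its last term, and split the $z$ integral at $|z|=a/4$. This gives

$$
g(R_*-a)\lesssim a^{-2}\left[1+g(R_*-a/4)\ln a\right].
$$

Since $g$ is bounded, a first use yields $g(R_*-a)\lesssim a^{-2}\ln a$. A second use yields $g(R_*-a)\lesssim a^{-2}$.

*Chemical potential.* We multiply Eq. (A3) by $n'$ and integrate over $x>0$. The gradient terms give $-\int_0^\infty\phi'\phi''=0$. The monotone function $n_+(x)=n(\max\{x,0\})$ satisfies $\int n_+'\mathcal Dn_+=0$, because $J$ is even. What remains is

$$
(\mu-\mu_1)n_c-W(n_c)=\int_0^\infty|n'|\,(b+V)\,dx,\qquad b(x)=\int_{-\infty}^0J(x-y)[n_c-n(y)]\,dy. \tag{A4}
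$$

The bound on $g$ gives $b\lesssim L^{-2}$ and $W(n_c)\lesssim(\mu-\mu_1)^2+L^{-4}$. Hence $\mu-\mu_1=O(L^{-2})$, and the same holds for $n_\mu-n_1$. Counting atoms now gives $R_*=R+O(1)$.

*Tails.* The potential $U$ is bounded. Beyond a fixed distance outside the edge, $n$ and $J*n$ are small, so $2U\ge\kappa^2$ there. The function $h=-\phi'/\phi$ obeys $h'=h^2-2U$ and is finite and nonnegative for all $x>0$. It must therefore be bounded, since otherwise it would blow up. In the outer region it must be at least $\kappa$, since otherwise it would turn negative. This proves (A2) and the bounds on $\nu$ and $n$ in (A1).

It follows that $\mathcal Dn=\mathcal D\bar n+\mathcal D\nu=O(r^{-2})$. Equation (4) then bounds $\phi''$ inside the droplet, and interpolation on unit intervals bounds $\phi'$.

Finally we return to Eq. (A4). The range $x<R/2$ contributes $O(L^{-4})$. For $x>R/2$ we have $b=n_1T(x+R)+O(L^{-3})$, and both $T(x+R)$ and $V$ have slope $O(L^{-3})$. Integration by parts gives $\int_0^\infty|n'||x-R|\,dx\lesssim1$. The right side of Eq. (A4) is therefore $n_1[n_1T(L)+V(R)]+O(L^{-3})$, which proves Eq. (5).

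## APPENDIX B: STABILITY OF THE EDGES

We prove that

$$
\|u'\|^2\lesssim Q[u]+L^{-2}\|u\|^2 . \tag{B1}
$$

*A single edge.* By App. A, along a subsequence $\phi(R+x)$ converges locally in $C^2$ to a front $\varphi>0$. The front decreases from $\sqrt{n_1}$ to $0$ and solves Eq. (4) with $\mu=\mu_1$ and $V=0$.

Let $H_\infty$ be the corresponding operator $H_+$. Differentiating the equation gives $H_\infty\zeta=0$ for $\zeta=-\varphi'\ge0$. Since $J\ge0$, the strong maximum principle gives $\zeta>0$. The ground-state representation (see, e.g., Ref. [18]) reads, for compactly supported $f=\zeta h$,

$$
\int fH_\infty f=\tfrac12\int\zeta^2h'^2+\iint J(x-y)\,(\varphi\zeta)(x)\,(\varphi\zeta)(y)\,[h(x)-h(y)]^2 .
$$

By approximation, the left side is at least $\frac12\int\zeta^2h'^2$ for every $f\in H^1$. Thus $H_\infty\ge0$, and its only zero mode is $\zeta$.

*Two pinned edges.* We claim that

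$$
\int fH_+f\gtrsim\int f^2\qquad\text{if}\qquad\int_R^\infty\phi f=\int_{-\infty}^{-R}\phi f=0. \tag{B2}
$$

Suppose not. Then there is a sequence of such $f$, with $N\to\infty$, $\int f^2=1$ and $\limsup\int fH_+f\le0$. It is bounded in $H^1$. Let $f_\pm$ be weak limits of $f(\pm(R+x))$, so that $\sum_\pm\int f_\pm^2\le1$.

The potential $U+2ne''$ exceeds $\sigma=\frac12\min(|\mu_1|,2c^2)$ outside a fixed neighborhood of the edges. The gradient and dipolar parts of $\int fH_+f$ have nonnegative integrands. Applying weak lower semicontinuity and Fatou's lemma to $\int f(H_+-\sigma)f$ on each half-line, we get

$$
\sum_\pm\int f_\pm H_\infty f_\pm\le-\sigma\Big(1-\sum_\pm\int f_\pm^2\Big).
$$

Hence the $f_\pm$ are multiples of $\zeta$, with total norm one. By (A2) the constraints pass to the limit, giving $\int_0^\infty\varphi f_\pm=0$. This is impossible, because $\int_0^\infty\varphi\zeta>0$.

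*Displacements.* Suppose that $\tilde u(\pm R)=0$. Then $f=-(n\tilde u)'/\phi$ satisfies the constraints in (B2).

For $0<x<R$, the identity $n\tilde u=\int_x^R\phi f$ gives $\tilde u^2\lesssim r\int f^2$, and $\int r\phi'^2\lesssim1$ by (A1). For $x>R$, we have $\phi\tilde u(x)=\int_x^\infty[\phi(y)/\phi(x)]f(y)\,dy$, which is controlled by (A2) and Young's inequality. Together these give $\int\phi'^2\tilde u^2\lesssim\int f^2$. Since $\phi\tilde u'=-f-2\phi'\tilde u$, we conclude that $\|\tilde u'\|^2\lesssim Q[\tilde u]$.

For general $u$, write $u=\tilde u+\ell$, where $\ell$ is linear and agrees with $u$ at $\pm R$. By Eq. (7), $Q[\ell]$ and $\|\ell'\|^2$ are both $\lesssim L^{-1}\max|u(\pm R)|^2$. Since $Q\ge0$, we have $Q[\tilde u]\le2Q[u]+2Q[\ell]$. The elementary bound $|u(\pm R)|^2\lesssim L^{-1}\|u\|^2+\|u\|\|u'\|$ then yields (B1).

*High modes.* If $v$ is orthogonal to $u_0,\dots,u_M$, then, uniformly in $M\geq1$,

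$$
\|v\|\lesssim(1+L/M)\,\|v'\| . \tag{B3}
$$

To see this, let $\tilde v$ equal $v$ for $|x|\le R$ and be constant outside. By (A2) and Young's inequality, $\|v-\tilde v\|\lesssim\|v'\|$. Also $\int_0^N(\partial_s\tilde v)^2ds=\int_{-R}^Rv'^2/n\lesssim\|v'\|^2$. Expanding $\tilde v$ in cosines of $s$ gives (B3).

## APPENDIX C: ACCURACY OF THE STANDING WAVES

*Pointwise bounds.* Let $\vartheta=ps/N$, so that $u_j'=-(k/n_1)\,n\sin\vartheta$. By symmetry $s(0)=N/2$. Inside the droplet, (A1) then gives $\vartheta=k(x+R)+O(1/Lr)$. Outside, (A2) gives $|\sin\vartheta|\lesssim n/L$. Consequently

$$
|u_j'|+|\bar u'|\lesssim L^{-2}r,\qquad|u_j'-\bar u'|\lesssim L^{-2}r^{-1} \tag{C1}
$$

everywhere, and $|u_j'|\lesssim L^{-2}n^2$ outside.

*Dipolar stress.* Since $\int_0^\infty z^2J''=J_0$, the bilinear form of $Q_d$ can be written as $Q_d(u,v)=\int\Sigma[u]\,v'$, with

$$
\Sigma[u](t)=\iint_{y<t<x}J''(z)\left\{n(t)^2u'(t)\,z-n(x)n(y)[u(x)-u(y)]\right\}dx\,dy,\qquad z=x-y.
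$$

Equation (7) gives $Q_d(u,v)^2\lesssim\int u'^2\int v'^2$, and hence $\int\Sigma[u]^2\lesssim\int u'^2$.

We now estimate $\Sigma[\bar u](t)$, with $r=r(t)$.

- For $z\ge r/2$ the braces are $O(L^{-2}z^2)$, which contributes $O(L^{-2}/r)$.
- For $z<r/2$ and $r\le2$ they are $O(L^{-2}z)$, which contributes $O(L^{-2})$.
- For $z<r/2$ and $r>2$, the points $x,y,t$ lie on the same side of the edge. Outside, the braces vanish. Inside, replacing $n$ by $n_1$ costs $O(L^{-2}/r)$. In the Taylor expansion about $t$, the $\bar u'$ term then cancels, and the $\bar u''$ term is odd under $x-t\leftrightarrow t-y$. The remainder $O(L^{-3}z^3)$ contributes $O(L^{-3}\ln L)$.

Combining these bounds with (C1), we find

$$
\int\Sigma[\bar u]^2+\int\Sigma[u_j]^2\lesssim L^{-4}. \tag{C2}
$$

For $t>R$ we also have $n(x)\le n(t)$ and $|u_j(x)-u_j(y)|\lesssim L^{-2}z(1+z)$. Hence $|\Sigma[u_j]|\lesssim L^{-2}n$ outside the droplet.

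*Residual.* Let $K(n)=n^3e''(n)$. An integration by parts gives $c^2k^2\langle u_j,v\rangle=K(n_1)\int u_j'v'/n$. Therefore

$$
Q(u_j,v)-c^2k^2\langle u_j,v\rangle=\int Sv'+\int V''nu_jv,
$$

where

$$
S=[K(n)-K(n_1)]\frac{u_j'}{n}-\tfrac32n(\ln\phi)''u_j'-\tfrac14(nu_j'')'+\Sigma[u_j].
$$

By (A1) and (A2), the first three terms of $S$ are $O(L^{-2}/r)$ inside and $O(L^{-2}n)$ outside. With (C2), this gives $\int S^2/n\lesssim L^{-4}$.

Now set $q=L^2Q$, $\|v\|_*^2=q[v]+\|v\|^2$, $\Lambda_i=(i\pi c)^2$ and $\hat u_i=u_i/\|u_i\|$. Using (B1), we obtain for each fixed $i\ge0$

$$
\left|q(\hat u_i,v)-\Lambda_i\langle\hat u_i,v\rangle\right|\lesssim\delta\,\|v\|_*,\qquad\delta=L^{-3/2}. \tag{C3}
$$

*Eigenvalues.* The last step is an argument of Kato-Temple type [19]. Let $\rho=q[\hat u_j]$, which equals $\Lambda_j+O(\delta)$ by (C3). By (B1) and (B3), we can fix $M>j$ such that $q[v]\ge\Lambda_{j+1}\|v\|^2$ whenever $v$ is orthogonal to $\hat u_0,\dots,\hat u_M$. Applying (C3) for $i\le M$ then shows that

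$$
\begin{aligned}
q[v]-\rho\|v\|^2&\gtrsim\|v\|_*^2&&\text{for }v\perp\hat u_0,\dots,\hat u_j,\\
\rho\|v\|^2-q[v]&\gtrsim\|v\|_*^2&&\text{for }v\in\mathrm{span}(\hat u_0,\dots,\hat u_{j-1}).
\end{aligned}
$$

In both cases $|q(\hat u_j,v)|\lesssim\delta\|v\|_*$. Completing the square gives $q-\rho\ge-O(\delta^2)$ on the orthogonal complement of $\hat u_0,\dots,\hat u_{j-1}$. It also gives $q-\rho\le O(\delta^2)$ on the span of $\hat u_0,\dots,\hat u_j$. The min-max principle yields $L^2\Omega_j^2=\rho+O(\delta^2)$, which is Eq. (8).

The same argument gives $L^2\Omega_0^2\to0$. Consecutive min-max values are thus distinct, so they are simple eigenvalues below the essential spectrum. By (C3) and the spectral theorem, the normalized eigenfunction is within $O(\delta)$ of $\pm\hat u_j$.

## APPENDIX D: REMAINDERS IN EQ. (9)

*Compression energy.* We have exactly $Q_e[u_j]=(k/n_1)^2\int K(n)\,n\sin^2\vartheta$. Furthermore, $n_1K'(n_1)=\Gamma K(n_1)$, and $\sin^2\vartheta=w+O(L^{-2})$ with $w\lesssim r^2/L^2$. Expanding $K$ with the help of (A1) gives

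$$
Q_e[u_j]=c^2k^2\left[\frac N2+\Gamma\int\nu w+O(L^{-2})\right].
$$

To find $\int\nu w$, we multiply Eq. (A3) by $w$ and integrate. Inside the droplet $e'(n)=\mu_1+e''(n_1)\nu+O(r^{-4})$, and the error contributes $O(L^{-2})$. So do the terms $\int w(\phi'/\phi)^2$ and $\int w(\ln\phi)''=\int w''\ln(\phi/\sqrt{n_1})$. Finally, $|\mathcal Dw|\lesssim L^{-2}\ln L$ and $\int|\nu|\lesssim1$, so that $\int w\mathcal D\nu=O(L^{-2}\ln L)$. Hence

$$
e''(n_1)\int\nu w=\int w\,(\mu-\mu_1-V-\mathcal D\bar n)+O(L^{-2}\ln L),
$$

which gives the first relation in Eq. (9).

*Gradient energy.* The exterior of the droplet contributes $O(L^{-4})$. Inside, $u_j''=-k^2\cos\vartheta+O(L^{-2}/r)$, so $\frac14\int nu_j''^2=Nk^4/8+O(L^{-4}\ln L)$. The other term equals $\frac32\int(\phi'/\phi)(nu_j'^2)'$. Its integrand is $O(L^{-4}/r)$ inside, so it is also $O(L^{-4}\ln L)$.

*Dipolar energy.* By (C1) and (C2), replacing $u_j$ by $\bar u$ changes $Q_d$ by $O(L^{-4})$. We then insert $n=\bar n+\nu$. The part linear in $\nu$ is $\int\nu G$, where

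$$
G(x)=\int J''(z)\left\{\bar n(x)\bar u'(x)^2z^2-\bar n(x+z)[\bar u(x+z)-\bar u(x)]^2\right\}dz .
$$

If $|z|$ exceeds the distance from $x$ to the nearest edge, the braces are $O(\min\{k^4z^4,k^2z^2\})$. Otherwise they vanish for $x$ outside, and for $x$ inside they equal $-n_1\bar u'\bar u''z^3+O(k^4z^4)$. The odd term integrates to zero. Thus $|G|\lesssim L^{-4}\ln L$, and the same bound holds for $\int\nu G$.

The part quadratic in $\nu$ is bounded by a constant times

$$
L^{-4}\int\nu^2r^2+L^{-4}\iint J''(z)\,|\nu(x)\nu(y)|\left[z^2r(x)^2+z^4\right]dx\,dy .
$$

This is $O(L^{-4})$, because $r^2\nu$ and $z^4J''$ are bounded while $\nu$ and $z^2J''$ are integrable. This completes the proof of Eq. (9), and hence of Eq. (13).
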